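\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,bm,geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\EN}{\mathcal E_N}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Condensing SIP and coalescing BMs: a short proof]
{A Short Proof of the Convergence of the Condensing Symmetric Inclusion
Process to Coalescing Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Landim recently showed that finitely many condensates of the
symmetric inclusion process on the one-dimensional torus converge, in
the thermodynamic limit, to coalescing Brownian motions. We give an
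elementary proof of this theorem under the same hypotheses, with
explicit bounds on the time spent outside the condensed configurations
and on the probability of an atypical transition.

A gambler's ruin computation shows that an empty site collects all the
particles adjacent to it at essentially the same rate whether they form
one condensate or two. Each condensate therefore stays within a bounded
distance of a simple random walk, even through collisions. Donsker's
theorem gives the Brownian limit, and coalescence follows because the
condensates keep their order. No resolvent equation, invariant measure,
or estimate of the coalescence time is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}\label{sec1}

\subsection{The Inclusion Process in the Condensing Regime}

Let $\T_L:=\Z/L\Z$, and let $\Omega_N$ be the set of configurations
$\eta\in\{0,1,2,\dots\}^{\T_L}$ with $\sum_x\eta_x=N$. The symmetric
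inclusion process $\{\eta_N(t)\}_{t\ge0}$ is the Markov chain on
$\Omega_N$ generated by
\begin{equation}\label{eq:gen}
\mathcal L_Nf(\eta)=\sum_{x\in\T_L}\sum_{y=x\pm1}
\theta_N\,\eta_x(d_N+\eta_y)\,
\bigl(f(\eta-\delta^x+\delta^y)-f(\eta)\bigr),
\qquad \theta_N:=\frac{N^2}{d_N},
\end{equation}
where $d_N>0$ and $\delta^x$ stands for one particle at $x$. We write
$r_N(\cdot,\cdot)$ for its jump rates, and $\mathbb P^N_\eta$,
$\mathbb E^N_\eta$ for probability and expectation when it starts from
$\eta$. Throughout, $L=L(N)\ge5$ and
\begin{equation}\label{eq:hyp}
\lim_{N\to\infty}\frac NL=\rho\in(0,\infty),\qquad
\lim_{N\to\infty}d_NN^3\log N=0 .
\end{equation}

The model arose in \cite{GKR07} from the study of heat conduction by
duality. For small $d_N$ its stationary measure concentrates the
particles on one site \cite{GRV11}. On a fixed graph, the formation and
motion of such \emph{condensates} were described in \cite{GRV13} for
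symmetric rates, and their metastable behavior for more general rates
was studied in \cite{BDG17,Kim21,KS21}. On the growing torus, the
successive stages of condensation were predicted in \cite{CCG14}, and
Kim and Seo \cite{KS21} obtained a Brownian limit for a single
condensate under a stronger assumption on $d_N$.

Kim and Landim \cite{KL26} then treated the \emph{saturation regime}, in
which finitely many condensates move and merge. They showed that under
\eqref{eq:hyp} the positions converge to coalescing Brownian motions.
The purpose of this article is to give a simpler proof. The four
theorems below correspond, in order, to Theorems 1.3, 1.6, 1.8 and 1.9
of \cite{KL26}. The last of them, Theorem \ref{thm4}, is the main
result.

\subsection{Condensed Configurations}

Fix an integer $k\ge1$. Let $\EN\subset\Omega_N$ consist of the
configurations with at most $k$ occupied sites, no two of which are
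adjacent. The pile of particles on an occupied site is called a
condensate, whatever its size. All errors will be expressed through
\[
\epsilon_N:=4k\,d_NN^3(1+\log N),
\]
which tends to $0$ by \eqref{eq:hyp}.

\begin{thm}\label{thm1}
For all $T>0$ and $\xi\in\EN$,
\[
\mathbb E^N_\xi\left[\int_0^T\mathbf 1\{\eta_N(t)\notin\EN\}\,{\rm d}t\right]
\le T(T+1)\,\epsilon_N .
\]
\end{thm}

Deleting from the trajectory the time intervals spent outside $\EN$
produces the \emph{trace process}, whose law starting from $\xi$ we
denote by $\mathbb Q^N_\xi$. Let $H:=\inf\{t\ge0:\eta_N(t)\in\EN\}$. By
the strong Markov property (see \cite[Section 6.1]{BL10}), the trace
process is a Markov chain on $\EN$ with rates
\begin{equation}\label{eq:trace}
R_N(\xi,\zeta)=\sum_{\eta\in\Omega_N}r_N(\xi,\eta)\,
\mathbb P^N_\eta\bigl(\eta_N(H)=\zeta\bigr),\qquad \zeta\ne\xi .
\end{equation}

\subsection{Typical Jumps of the Trace Process}

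For $\xi\in\EN$, let $\partial\xi$ be the set of sites adjacent to a
condensate. These sites are empty, and there are at most $2k$ of them.
For $y\in\partial\xi$, set $M_y:=\xi_{y-1}+\xi_{y+1}\ge1$.

\begin{defn}[Captures and exchanges]\label{def:moves}
Let $\xi\in\EN$ and $y\in\partial\xi$.
\begin{itemize}
\item The \emph{capture} at $y$ moves all $M_y$ particles of $y-1$ and
$y+1$ to $y$. The resulting configuration is denoted by $\xi^y$.
\item If both $y-1$ and $y+1$ are occupied, an \emph{exchange} across
$y$ replaces $(\xi_{y-1},\xi_{y+1})$ by a different pair $(m,M_y-m)$
with $0\le m\le M_y$.
\end{itemize}
The configurations obtained from $\xi$ by one such move form the set
$\mathcal N(\xi)\subset\EN$ of \emph{neighbors} of $\xi$.
\end{defn}

Distinct moves give distinct neighbors. The set $\mathcal N(\xi)$ is
that of \cite[Definition 1.5]{KL26}, but its elements are grouped
differently. There, captures of one condensate are called type A, while
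captures of two condensates and exchanges are called type B.

Let $\tau_N$ be the first time at which the trace process jumps from a
configuration to one that is not among its neighbors.

\begin{thm}\label{thm2}
For all $T>0$ and $\xi\in\EN$, we have
$\mathbb Q^N_\xi(\tau_N\le T)\le T\epsilon_N$.
\end{thm}

Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}.

\subsection{Labeled Condensates}\label{sec1.4}

Let $\widehat{\mathcal E}_N$ be the set of pairs
$(\bm x,\xi)\in\T_L^k\times\EN$ such that $\{x_1,\dots,x_k\}$ is the set
of occupied sites of $\xi$ and $\bm x$ has a lift $\bm X\in\Z^k$ with
\begin{equation}\label{eq:order}
X_1\le X_2\le\dots\le X_k\le X_1+L .
\end{equation}
We think of $x_j$ as the position of label $j$. A condensate may carry
several labels.

\begin{defn}[Labeled trace process]\label{def:lab}
From $(\bm x,\xi)\in\widehat{\mathcal E}_N$, the configuration jumps to
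each $\zeta\in\mathcal N(\xi)$ at rate $R_N(\xi,\zeta)$. In a capture at
$y$, the labels at $y\pm1$ move to $y$. In an exchange across $y$ that
empties one of the sites $y\pm1$, the labels of that site move to the
other one. All remaining labels stay in place. The vector of label
positions at time $t$ is denoted by $\bm x^N(t)$.
\end{defn}

This is the process of \cite[Definition 1.7]{KL26}.\footnote{There the
state is recorded through $\bm x$ and the masses $n_j=\xi_{x_j}$. We
allow equality at the right end of \eqref{eq:order} to account for a
merger of the last condensate with the first.}
Each displacement of a label is $\pm1$ or $\pm2$. Adding the
displacements to an initial lift that satisfies \eqref{eq:order} defines
a lift $\bm X^N(t)\in\Z^k$ of $\bm x^N(t)$, and this lift satisfies
\eqref{eq:order} at all times. Indeed, a move that displaces labels acts
through a map $\Z\to\Z$ which collapses each lifted copy of
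$\{y-1,y,y+1\}$ onto one of its points and fixes all other integers.
This map is nondecreasing and commutes with translation by $L$.

\subsection{Coalescing Brownian Motions on the Torus}

Let $\T:=\R/\Z$. All Brownian motions in this article have variance
$2\rho^2t$ at time $t$. Given $\bm u\in\T^k$, take independent real
Brownian motions $\bm\beta=(\beta_1,\dots,\beta_k)$ starting from a lift
of $\bm u$, and define $\T$-valued paths $\omega_1,\dots,\omega_k$
successively, as in \cite{Arr79}. The path $\omega_j$ equals $\beta_j$
modulo $1$ until the first time, possibly $0$, at which it meets one of
$\omega_1,\dots,\omega_{j-1}$. From then on it follows the path it has
met. Write $\Gamma(\bm\beta):=(\omega_1,\dots,\omega_k)$. The law
$\mathbf Q_{\bm u}$ of $\Gamma(\bm\beta)$ is the law of $k$
\emph{coalescing Brownian motions} starting from $\bm u$.

In \cite{KL26}, following \cite{DLZ04}, this law is introduced through a
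martingale problem. Our convergence proof does not use that description,
but we include it so that the statements can be compared. Regard
functions on $\T^k$ as periodic functions on $\R^k$. The hyperplanes
$u_j-u_i\in\Z$, $i\ne j$, cut $\R^k$ into open convex \emph{chambers}.
Let $\mathfrak D^{(k)}$ be the set of $f\in C(\T^k)$ with the following
properties in each chamber: $f$ is of class $C^3$, its derivatives up to
order three extend continuously to the closure of the chamber, and
\begin{equation}\label{eq:bc}
\partial_i\partial_jf(\bm u)=0\qquad\text{whenever}\quad
i\ne j\quad\text{and}\quad u_j-u_i\in\Z .
\end{equation}
Set $\mathfrak L_\rho f:=\rho^2\Delta f$. By \eqref{eq:lap} below, its
value on a hyperplane does not depend on the chamber used to compute it.

\begin{thm}\label{thm3}
For each $\bm u\in\T^k$, the law $\mathbf Q_{\bm u}$ is the only
probability measure on $D([0,\infty);\T^k)$ under which
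$\omega(0)=\bm u$ and
\[
f(\omega(t))-\int_0^t\mathfrak L_\rho f(\omega(s))\,{\rm d}s
\]
is a martingale for every $f\in\mathfrak D^{(k)}$.
\end{thm}

\begin{rem}
We read the martingale in \cite[Theorem 1.8]{KL26} as
$e^{-\lambda t}f(\omega(t))+\int_0^te^{-\lambda s}
(\lambda-\mathfrak L_\rho)f(\omega(s))\,{\rm d}s$, which gives an
equivalent problem by integration by parts. We also read the boundary
values of derivatives there as one-sided. If they were required to agree
across the hyperplanes, $\mathbf Q_{\bm u}$ would remain a solution, but
independent Brownian motions would be another. The conditions that
\cite{KL26} imposes on the restrictions of $f$ to diagonals follow from
ours by the chain rule.
\end{rem}

\subsection{Convergence of the Condensate Positions}

We can now state the main result.

\begin{thm}\label{thm4}
Assume \eqref{eq:hyp}. Start the labeled trace process from any sequence
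of states in $\widehat{\mathcal E}_N$ such that
$\bm x^N(0)/L\to\bm u\in\T^k$. Then the law of $\bm x^N(\cdot)/L$
converges weakly to $\mathbf Q_{\bm u}$ in the Skorokhod space
$D([0,\infty);\T^k)$.
\end{thm}

Nothing is assumed about the masses, and the coordinates of $\bm u$ need
not be distinct.

The proof in \cite{KL26} separates the configurations in which two
condensates are at distance two from all the others. For the former, it
estimates the time needed to merge or separate, the probability of
merging, and the distance traveled in the meantime. The estimates feed
into two inductions on the number of condensates, which control
solutions of resolvent equations, and the method of \cite{LMS25} then
yields the convergence.

Our argument makes no such distinction. Its starting point is that
\emph{every} capture has rate $N^2+O(\epsilon_N)$, whether it involves
one condensate or two. A label at $x$ is moved by exactly two captures,
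those at $x-1$ and $x+1$, so captures make it perform a simple random
walk. An exchange moves labels only when it removes a condensate, which
happens at most $k-1$ times, so the rates of exchanges are irrelevant.
In the limit, the gap between two labels is thus a martingale with
values in $[0,1]$. Such a martingale cannot leave $0$ or $1$, and this
is coalescence.

\begin{rem}
Several ingredients come from earlier work. The splitting of the
dynamics into slow and fast parts is due to Grosskinsky, Redig and
Vafayi \cite{GRV13}, and versions of both captures and exchanges appear
in their limit on a fixed graph. From \cite[Section 2 and Appendix
B]{KL26} we take the idea of following the occupation of the middle site
as a birth-and-death chain and comparing its absorption time with a
clock of rate $2N^3$. We apply it with all slow jumps removed, which
makes the chain exactly symmetric. Norris and Turner
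\cite[Section 2]{NT15}, in their study of random monotone maps of the
circle, deduce coalescence from order preservation and optional
stopping, and recover independent paths by continuing them with fresh
randomness after a collision. We use both devices. Apart from
\eqref{eq:trace}, the proofs rely only on textbook facts about Markov
chains, weak convergence and martingales \cite{EK86,RY99}.
\end{rem}

Section \ref{sec2} contains the gambler's ruin computation and the
resulting estimates of the trace rates. Theorems \ref{thm1} and
\ref{thm2} are deduced in Section \ref{sec3}, and Theorem \ref{thm4} in
Section \ref{sec4}, which depends only on Section \ref{sec2}. Theorem
\ref{thm3} is proved in Appendix \ref{secA}.

\section{Excursions from Condensed Configurations}\label{sec2}

The rate of a jump $x\to y$ in \eqref{eq:gen} is
$N^2\eta_x+\theta_N\eta_x\eta_y$. We regard the two terms as the rates
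of two kinds of jumps, called \emph{slow} and \emph{fast} respectively.
Let $\mathbf P^N_\eta$ and $\mathbf E^N_\eta$ refer to the \emph{fast
dynamics}, in which slow jumps are suppressed. Under this dynamics an
empty site stays empty.

Every jump from a configuration $\xi\in\EN$ is slow and sends a particle
to some $y\in\partial\xi$. The total rate of the jumps to a given $y$ is
$N^2M_y$. The first lemma describes what the fast dynamics does next.

\begin{lem}\label{lem:ruin}
Let $\eta$ be obtained from $\xi\in\EN$ by the jump of one particle to
$y\in\partial\xi$. Then
\[
\mathbf P^N_\eta\bigl(\eta_N(H)=\xi^y\bigr)=\frac1{M_y},\qquad
\mathbf E^N_\eta[H]\le\frac{1+\log N}{\theta_NM_y}.
\]
Moreover, $\mathbf P^N_\eta$-almost surely, $\eta_N(H)$ is $\xi^y$,
$\xi$, or the result of an exchange across $y$.
\end{lem}

\begin{proof}
Write $M=M_y$, and let $Z(t)$ be the number of particles at $y$. Only
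$y$ and the sites occupied in $\xi$ can ever be occupied, so all jumps
take place between $y$ and $y\pm1$. These two neighbors hold $M-Z(t)$
particles together. Hence $Z$ is a Markov chain on $\{0,\dots,M\}$ that
starts from $1$ and jumps from $j$ to each of $j\pm1$ at rate
$\theta_Nj(M-j)$.

While $0<Z<M$, two adjacent sites are occupied and the configuration is
outside $\EN$. When $Z=M$ it equals $\xi^y$. When $Z=0$ it equals $\xi$
or results from an exchange across $y$. Thus $H$ is the hitting time of
$\{0,M\}$ by $Z$. (If $M=1$, then $H=0$.)

The jump chain of $Z$ is a simple symmetric random walk, so it is
absorbed at $M$ with probability $1/M$. It reaches
$j\in\{1,\dots,M-1\}$ with probability $1/j$, and each visit to $j$ is
the last one with probability
$\frac1{2j}+\frac1{2(M-j)}=\frac{M}{2j(M-j)}$. The mean number of visits
to $j$ is therefore $2(M-j)/M$, and
\[
\mathbf E^N_\eta[H]
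=\sum_{j=1}^{M-1}\frac{2(M-j)}{M}\cdot\frac1{2\theta_Nj(M-j)}
=\frac1{\theta_NM}\sum_{j=1}^{M-1}\frac1j
\le\frac{1+\log N}{\theta_NM}.\qedhere
\]
\end{proof}

We now restore the slow jumps. Their total rate equals $2N^3$ in every
configuration. The inclusion process can therefore be coupled with the
fast dynamics so that the two agree before the first slow jump, whose
time $\mathfrak e$ is exponential with rate $2N^3$ and independent of
the fast dynamics. The event $\{H<\mathfrak e\}$ is then the same for
both processes, and on this event so are $H$ and $\eta_N(H)$.

\begin{lem}\label{lem:exc}
For every $\xi\in\EN$,
\[
\sum_\eta r_N(\xi,\eta)\,\mathbb P^N_\eta(\mathfrak e\le H)\le\epsilon_N,
\qquad
\sum_\eta r_N(\xi,\eta)\,
\mathbb E^N_\eta\bigl[H\,\mathbf 1\{H<\mathfrak e\}\bigr]
\le\frac{\epsilon_N}{2N^3}.
\]
\end{lem}

\begin{proof}
The coupling gives
\[
\mathbb P^N_\eta(\mathfrak e\le H)
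=\mathbf E^N_\eta\bigl[1-e^{-2N^3H}\bigr]\le2N^3\,\mathbf E^N_\eta[H],
\qquad
\mathbb E^N_\eta\bigl[H\,\mathbf 1\{H<\mathfrak e\}\bigr]
\le\mathbf E^N_\eta[H].
\]
Both claims follow, since Lemma \ref{lem:ruin} yields
\[
\sum_\eta r_N(\xi,\eta)\,\mathbf E^N_\eta[H]
\le\sum_{y\in\partial\xi}N^2M_y\,\frac{1+\log N}{\theta_NM_y}
\le2k\,d_N(1+\log N)=\frac{\epsilon_N}{2N^3}.\qedhere
\]
\end{proof}

The next lemma is all that we need to know about the trace rates.

\begin{lem}\label{lem:rates}
For every $\xi\in\EN$ and $y\in\partial\xi$,
\[
\bigl|R_N(\xi,\xi^y)-N^2\bigr|\le\epsilon_N,\qquad
\sum_{\zeta\in\EN\setminus(\mathcal N(\xi)\cup\{\xi\})}R_N(\xi,\zeta)
\le\epsilon_N .
\]
\end{lem}

\begin{proof}
Define $R^0_N$ by \eqref{eq:trace} with $\mathbf P^N_\eta$ in place of
$\mathbb P^N_\eta$. By the coupling and the first bound of Lemma
\ref{lem:exc},
\[
\Bigl|\sum_{\zeta\in A}R_N(\xi,\zeta)-\sum_{\zeta\in A}R^0_N(\xi,\zeta)\Bigr|
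\le\epsilon_N\qquad\text{for every}\quad A\subset\EN\setminus\{\xi\}.
\]
By Lemma \ref{lem:ruin}, $R^0_N(\xi,\zeta)=0$ for
$\zeta\notin\mathcal N(\xi)\cup\{\xi\}$. Since the fast dynamics keeps
empty sites empty, it can end at $\xi^y$ only if the initial jump was to
$y$. Hence $R^0_N(\xi,\xi^y)=N^2M_y\cdot M_y^{-1}=N^2$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm1}]
Each jump from a configuration in $\EN$ starts an \emph{excursion},
possibly of length zero, which ends as soon as the process is in $\EN$.
Call the excursion \emph{interrupted} if another slow jump occurs before
or at its end. By the strong Markov property at the starting times and
Lemma \ref{lem:exc}, the mean number of interrupted excursions started
in $[0,T]$ is
\[
\mathbb E^N_\xi\left[\int_0^T\mathbf 1\{\eta_N(t)\in\EN\}
\sum_\eta r_N(\eta_N(t),\eta)\,\mathbb P^N_\eta(\mathfrak e\le H)\,
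{\rm d}t\right]\le T\epsilon_N .
\]
In the same way, the uninterrupted excursions started in $[0,T]$ have
mean total length at most $T\epsilon_N/(2N^3)$. If no excursion started
in $[0,T]$ is interrupted, this total length bounds the time spent
outside $\EN$ during $[0,T]$. Otherwise we bound that time by $T$. Its
expectation is thus at most $T\epsilon_N/(2N^3)+T^2\epsilon_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:rates}, jumps to non-neighbors have total rate at most
$\epsilon_N$ in every state. Their mean number in $[0,T]$ is therefore
at most $T\epsilon_N$.
\end{proof}

\section{Random Walk Approximation and Proof of Theorem \ref{thm4}}\label{sec4}

Modify the labeled trace process by giving every capture the rate $N^2$
exactly, leaving the rates of exchanges as they are. By Lemma
\ref{lem:rates}, in each state the absolute changes of the rates add up
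to at most $2k\epsilon_N$. Couple the two chains so that, as long as
they agree, they make each move together at the smaller of its two
rates. They then agree on $[0,T]$ with probability at least
$1-2kT\epsilon_N$, which tends to $1$ for every $T$. It thus suffices to
prove Theorem \ref{thm4} for the modified chain, and \emph{from now on
$\bm x^N$ refers to this chain}. Let $\bm X^N$ be its lift from Section
\ref{sec1.4}, chosen with $0\le X_1^N(0)<L$.

By a \emph{simple walk} we mean a random walk on $\Z$ that jumps by each
of $\pm1$ at rate $N^2$. With $d$ the graph distance on $\T_L$ and
$\inf\emptyset=\infty$, let
\[
\sigma^N_j:=\inf\bigl\{t\ge0:\ d\bigl(x^N_i(t),x^N_j(t)\bigr)\le2
\ \text{ for some } i<j\bigr\}.
\]

\begin{lem}\label{lem:walks}
On an enlarged probability space there are $\Z^k$-valued processes
$\bm W^N$ and $\bm S^N$, both starting from $\bm X^N(0)$, with the
following properties.
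\begin{enumerate}
\item Each $W^N_j$ is a simple walk, and each $W^N_j-W^N_i$ is a
martingale.
\item $|X^N_j(t)-W^N_j(t)|\le2(k-1)$ for all $j$ and $t$.
\item $S^N_1,\dots,S^N_k$ are independent simple walks, and
$S^N_j(t)=W^N_j(t)$ for $t\le\sigma^N_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the superscript $N$. Let $W_j(t)-X_j(0)$ be the sum of the
displacements of label $j$ caused by captures up to time $t$. In every
state, both sites $x_j\pm1$ belong to $\partial\xi$. The captures at
these two sites move label $j$ by $\pm1$, each at rate $N^2$, and no
other capture moves it. Hence $W_j$ is a simple walk with respect to the
filtration of the whole chain, which gives (1).

The difference $X_j-W_j$ changes only at an exchange that empties a
site, and then by at most $2$. Such an exchange lowers the number of
condensates, and no move raises it. This gives (2).

Finally, take independent simple walks $V_1,\dots,V_k$, independent of
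the chain, and set
\begin{equation}\label{eq:splice}
S_j(t):=W_j(t\wedge\sigma_j)+V_j(t)-V_j(t\wedge\sigma_j).
\end{equation}
Given the joint past of the chain and of $V_1,\dots,V_k$, each $S_j$
jumps by each of $\pm1$ at rate $N^2$. A capture at time $t$ can move
two labels $i<j$ only if they were within distance $2$ just before, in
which case $\sigma_j<t$. So, almost surely, no two coordinates of
$\bm S$ jump together. Thus, whatever the past, $\bm S$ jumps to each of
its $2k$ nearest neighbors in $\Z^k$ at rate $N^2$ and makes no other
jumps. These are the rates of $k$ independent simple walks, which proves
(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
It is enough to show that every subsequence has a further subsequence
along which the stated convergence holds. Since
$\bm X^N(0)/L\in[0,2]^k$, we may assume that these points converge,
necessarily to a lift of $\bm u$.

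A simple walk divided by $L$ has variance $2N^2t/L^2\to2\rho^2t$ at time
$t$. By Donsker's theorem, each coordinate of $\bm W^N/L$ and
$\bm S^N/L$ converges in law to a Brownian motion. As these limits are
continuous, the pairs $(\bm W^N,\bm S^N)/L$ are tight in
$D([0,\infty);\R^{2k})$ and have continuous limit points. Passing to a
subsequence, and using Lemma \ref{lem:walks}(2) and Skorokhod's
representation theorem, we may assume that almost surely
\[
\frac1L\,(\bm X^N,\bm W^N,\bm S^N)\longrightarrow(\bm B,\bm B,\bm\beta)
\qquad\text{uniformly on bounded time intervals}.
\]
Here $\bm B$ is continuous, $\bm B(0)=\bm\beta(0)$, and
$\beta_1,\dots,\beta_k$ are independent Brownian motions. We check two
properties of this limit.

\smallskip
\emph{(a) Paths that meet modulo $1$ stay together.} Fix $i<j$. By
\eqref{eq:order}, $D:=B_j-B_i$ takes values in $[0,1]$. It is the limit
of the martingales $(W^N_j-W^N_i)/L$, which are uniformly bounded by
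\eqref{eq:order} and Lemma \ref{lem:walks}(2). By bounded convergence,
$D$ is a martingale in its own filtration. By optional stopping, a
nonnegative continuous martingale stays at $0$ after its first visit
there. Applying this to $D$ and $1-D$ shows that $D$ is constant from
the first time it belongs to $\Z$.

\smallskip
\emph{(b) The path $B_j$ equals $\beta_j$ up to the time}
\[
\sigma_j:=\inf\{t\ge0:\ B_j(t)-B_i(t)\in\Z\ \text{ for some } i<j\}.
\]
Indeed, let $t<\sigma_j$. On $[0,t]$, the continuous functions
$B_j-B_i$, $i<j$, stay at a positive distance from $\Z$. Uniform
convergence gives $\sigma^N_j>t$ for all large $N$, so
$B_j(t)=\beta_j(t)$ by Lemma \ref{lem:walks}(3). If $\sigma_j$ is
finite, the equality extends to $t=\sigma_j$ by continuity, or by
$\bm B(0)=\bm\beta(0)$ when $\sigma_j=0$.

\smallskip
By (a) and (b), modulo $1$ the path $B_j$ follows $\beta_j$ until it
meets one of $B_1,\dots,B_{j-1}$, and follows that path afterwards. This
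is the recursion defining $\Gamma$, so $\bm B$ modulo $1$ equals
$\Gamma(\bm\beta)$ and has law $\mathbf Q_{\bm u}$. Since $\bm x^N/L$ is
$\bm X^N/L$ modulo $1$, the theorem follows.
\end{proof}

\appendix

\section{The Martingale Problem for Coalescing Brownian Motions}\label{secA}

This appendix serves only to match the two descriptions of
$\mathbf Q_{\bm u}$. As in \cite[Appendix A]{KL26}, uniqueness is proved
by examining pairs of coordinates. A sine martingale like the one below
appears in \cite[Section 4]{NT15}, and the last step follows
\cite[Section 2]{NT15}.

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Existence.} Given $\bm v\in\R^k$, partition the indices into
blocks $I$ according to the value of $v_i$ modulo $1$, and let
$\partial_I:=\sum_{i\in I}\partial_i$. Small translations of whole
blocks keep $\bm v$ in every closed chamber that contains it. For
$f\in\mathfrak D^{(k)}$, condition \eqref{eq:bc} gives
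\begin{equation}\label{eq:lap}
\Delta f(\bm v)=\sum_I\partial_I^2f(\bm v),
\end{equation}
and the right-hand side does not depend on the chamber. Along
$\Gamma(\bm\beta)$ the partition changes at most $k-1$ times. Between
these times, each block $I$ moves with the increments of
$\beta_{\min I}$. It\^o's formula on each of these time intervals,
together with \eqref{eq:lap} and the boundedness of the derivatives of
$f$, shows that $\mathbf Q_{\bm u}$ is a solution.

\smallskip
\emph{Uniqueness.} Consider any solution, with the canonical filtration.
The test functions $\cos(2\pi nv_j)$ and $\sin(2\pi nv_j)$ show that
$\exp\{2\pi\mathrm in\,\omega_j(t)+4\pi^2n^2\rho^2t\}$ is a martingale
for every $n\in\Z$. This determines the conditional law of each
increment of $\omega_j$ given the past. So $\omega_j$ is a Brownian
motion on $\T$, and its continuous lift $B_j$ is a real Brownian motion,
both with respect to the whole filtration.

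Fix $i<j$, put $D:=B_j-B_i$, and let $\sigma_{ij}$ be the hitting time
of $\Z$ by $D$. The function $f(\bm v):=|\sin\pi(v_j-v_i)|$ is smooth up
to the boundary of each chamber. Its only nonzero mixed second
derivative is $\partial_i\partial_jf=\pi^2f$, so
$f\in\mathfrak D^{(k)}$. Since $\mathfrak L_\rho f=-2\pi^2\rho^2f$, the
process
\[
Y(t):=e^{2\pi^2\rho^2t}\,|\sin\pi D(t)|
\]
is a nonnegative continuous martingale. It therefore vanishes after
$\sigma_{ij}$, that is, $\omega_i$ and $\omega_j$ stay together once
they meet. Before $\sigma_{ij}$, It\^o's formula shows that the finite
variation part of ${\rm d}Y$ is
\[
\pi^2Y\Bigl(2\rho^2\,{\rm d}t-\frac12\,{\rm d}\langle D\rangle\Bigr)
=\pi^2Y\,{\rm d}\langle B_i,B_j\rangle .
\]
This must vanish, and $Y>0$ before $\sigma_{ij}$. Hence
$\langle B_i,B_j\rangle=0$ up to time $\sigma_{ij}$.

Let $\sigma_j:=\min_{i<j}\sigma_{ij}$, with $\sigma_1:=\infty$. Take
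independent Brownian motions $V_1,\dots,V_k$, independent of $\omega$,
and as in \eqref{eq:splice} set
$\beta_j(t):=B_j(t\wedge\sigma_j)+V_j(t)-V_j(t\wedge\sigma_j)$. These
are continuous martingales with
$\langle\beta_i,\beta_j\rangle_t=2\rho^2t\,\mathbf 1\{i=j\}$. By
L\'evy's characterization they are independent Brownian motions.
Properties (a) and (b) of Section \ref{sec4} hold for
$(\bm B,\bm\beta)$, so $\omega=\Gamma(\bm\beta)$ has law
$\mathbf Q_{\bm u}$.
\end{proof}

\end{document}
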